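\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Schub}{{\mathfrak S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A positive formula for quiver orbits beyond Dynkin type}
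\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cancellation-free formula for the equivariant class of the
orbit closure of any real root representation of any quiver without
oriented cycles, wild quivers included. The formula writes each quiver
coefficient as a sum of products of Schubert structure constants. It
applies to every orbit closure that is the image of a variety of stable
flags. We prove that these are exactly the orbits whose conormal space
generates a nilpotent algebra. They include all orbits of Dynkin type.
By a recent theorem on Schubert structure constants, the coefficients
belong to $\#\mathrm P$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver without oriented cycles, with vertices $Q_0$
and arrows $a\colon t(a)\to h(a)$. Given a dimension vector $e$, put
$E_i=\C^{e_i}$ and
\[
 V=\bigoplus_{a}\Hom(E_{t(a)},E_{h(a)}),\qquad G=\prod_{i}\GL(E_i).
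\]
A point $\phi\in V$ is a representation $M$ of $Q$, and its $G$-orbit
$O_M$ is the isomorphism class of $M$. The class
$[\ov{O_M}]\in H^*_G(V)$ is the universal formula for the locus where a
quiver of vector bundles degenerates to $M$. We look for an expression
for this class in which nothing cancels.

Such expressions are known in type $A$. The equioriented case was
studied by Buch and Fulton \cite{BF} and by Knutson, Miller, and
Shimozono \cite{KMS}. Buch, Sottile, and Yong \cite{BSY} identified its
coefficients with Schubert structure constants. Buch and Rim\'anyi
\cite{BR} treated all orientations by means of lace diagrams. Their
$K$-theoretic conjecture was proved by Kinser, Knutson, and Rajchgot
\cite{KKR}, and Elkin \cite{El} has obtained formulas for
Chern--Schwartz--MacPherson classes. For a general quiver, Buch
\cite{Bu} defined \emph{quiver coefficients} and conjectured that they
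are non-negative in cohomology. For Dynkin quivers they can be computed
from Reineke's desingularizations \cite{Re1}, but the resulting formulas
\cite{Bu,Ri} involve signs.

This paper gives a positive formula that does not depend on the type of
$Q$. Two things are needed. The first is a resolution of $\ov{O_M}$.
Reineke's construction uses an ordering of the indecomposable summands
of $M$, so it says nothing about an indecomposable representation with
self-extensions. We show that a resolution by stable flags exists
exactly when a certain algebra $\cA(M)$ is nilpotent
(Theorem~\ref{T:crit}). We then show that $\cA(M)$ is nilpotent for
every real root representation (Theorem~\ref{T:real}). These
representations can have arbitrarily large spaces of self-extensions,
and they are not all obtained by universal extension functors
\cite{Wi}. The second ingredient is a positive formula for the quiver
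coefficients of any variety of stable flags (Theorem~\ref{T:formula}).

Several of the tools are borrowed. We use framed quiver moduli
\cite{Re2}, and the lifting of representations to deformed preprojective
algebras from Crawley-Boevey \cite{CB}. Counting subrepresentations by
expanding an Euler class in Schubert classes goes back to Derksen,
Schofield, and Weyman \cite{DSW}. Fei \cite{Fei} has studied such
expansions for flags in a general representation, and this is the
closest antecedent of Section~\ref{S:pfformula}. The statement about
$\#\mathrm P$ relies on the preprint \cite{W}, which is used nowhere
else.

The result falls short of a formula for all orbit closures of all
quivers, and it is a result in cohomology only. In type $A$ it is less
economical than the lace diagram formula. Section~\ref{S:formula}
states the theorems and Section~\ref{S:proof} proves them.
Section~\ref{S:limits} shows that Schubert structure constants cannot be
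avoided in Theorem~\ref{T:formula}, and lists what is left open.

\section{The formula}\label{S:formula}

\subsection{Quiver coefficients}

For a vertex $i$ put $I_i=\bigoplus_{h(a)=i}E_{t(a)}$ and
$m_i=\dim I_i$. If $E$ and $A$ are bundles with Chern roots $x_p$ and
$\alpha_j$, define
\[
 \sum_k h_k(E-A)\,z^k=\frac{\prod_j(1-\alpha_jz)}{\prod_p(1-x_pz)},
 \qquad
 s_\kappa(E-A)=\det\big(h_{\kappa_r-r+s}(E-A)\big).
\]
Let $\mu=(\mu_i)$ range over tuples of partitions such that $\mu_i$ has
at most $e_i$ parts. Order the vertices so that all arrows point
forward. By triangularity, the products $\prod_i s_{\mu_i}(E_i-I_i)$
form a $\Z$-basis of $H^*_G(V)$. The \emph{quiver coefficients} of a
class $P$ are the integers $c_\mu(P)$ defined by
\[
 P=\sum_\mu c_\mu(P)\prod_i s_{\mu_i}(E_i-I_i).
\]

\subsection{Stable flags}

A \emph{word} is a sequence $\bi=((i_1,r_1),\dots,(i_l,r_l))$ of
vertices $i_k$ and positive integers $r_k$, such that
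$\sum_{i_k=i}r_k=e_i$ for each $i$. A flag of type $\bi$ is a chain of
$Q_0$-graded subspaces
\[
 \textstyle\bigoplus_i E_i=F^0\supset F^1\supset\dots\supset F^l=0
\]
in which $F^{k-1}/F^k$ has dimension $r_k$ and lies at the vertex $i_k$.
Let $Y_\bi$ be the variety of pairs $(F,\phi)$ such that $\phi\in V$
preserves every $F^k$. It is a homogeneous vector bundle over the
variety of flags of type $\bi$, and the projection $\pi\colon Y_\bi\to V$
is proper. Set
\[
 P_\bi=\pi_*[Y_\bi]\in H^*_G(V).
\]
We say that $\bi$ \emph{resolves} $M$ if $\pi$ is birational onto
$\ov{O_M}$. In that case $P_\bi=[\ov{O_M}]$.

\subsection{The conormal algebra}

Let $M$ be given by $\phi\in V$, and write $M_i$ for its space at the
vertex $i$. The tangent space of $O_M$ at $\phi$ consists of the tuples
$[g,\phi]=(g_{h(a)}\phi_a-\phi_ag_{t(a)})$ with
$g\in\fg=\operatorname{Lie}G$. The trace pairing identifies $V^*$ with
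the space of tuples $y=(y_a\colon M_{h(a)}\to M_{t(a)})$. Put
\[
 \Phi_i(y)=\sum_{h(a)=i}\phi_ay_a-\sum_{t(a)=i}y_a\phi_a
 \ \in\End(M_i).
\]
The conormal space of the orbit is
\[
 N(M)=\{y:\Phi_i(y)=0\text{ for all }i\}\cong\Ext^1(M,M)^*.
\]
Let $\cA(M)$ be the algebra, without unit, of linear endomorphisms of
$\bigoplus_iM_i$ generated by the maps $\phi_a$ and by the components
$y_a$ of all $y\in N(M)$.

\begin{thm}\label{T:crit}
The following are equivalent.
\begin{enumerate}
\item The algebra $\cA(M)$ is nilpotent.
\item Some word resolves $M$.
\item For some word $\bi$ we have $\pi(Y_\bi)=\ov{O_M}$.
\end{enumerate}
\end{thm}

The proof finds the word by linear algebra. Choose a vertex $i$ at which
$\cA(M)M$ is a proper subspace of $M_i$, and let $r$ be its codimension.
Record the letter $(i,r)$, replace $M_i$ by this subspace, and repeat.

A \emph{real root representation} is an indecomposable representation
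whose dimension vector satisfies $\sum_ie_i^2-\sum_ae_{t(a)}e_{h(a)}=1$.
By Kac's theorem \cite{Ka} there is exactly one for each positive real
root.

\begin{thm}\label{T:real}
Let $M=X_1^{d_1}\oplus\dots\oplus X_s^{d_s}$, where the $X_j$ are real
root representations and $\Ext^1(X_j,X_k)=0$ for $j<k$. Then $\cA(M)$ is
nilpotent.
\end{thm}

No condition is placed on $\Ext^1(X_j,X_j)$, so the case $s=1$ covers
every real root representation. Every representation of a Dynkin quiver
also has this form, and there Theorems \ref{T:crit} and \ref{T:real}
recover the existence of Reineke's resolutions.

\begin{example}
Let $Q$ have arrows $1\to2$, $2\to3$, $1\to3$, and let $e=(1,2,1)$. Let
$b_1,b_2$ be a basis of $E_2$. The real root representation has
$\phi_{12}=b_1$, $\phi_{23}=b_2^*$, and $\phi_{13}=1$. Its conormal
space is spanned by $(y_{12},y_{23},y_{13})=(b_2^*,b_1,0)$. The
procedure above gives the word $((2,1),(1,1),(3,1),(2,1))$. The orbit
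closure is the hypersurface $\phi_{23}\phi_{12}=0$, and its class is
\[
 s_1(E_1)+s_1(E_2-E_1)+s_1(E_3-E_1-E_2).
\]
\end{example}

\subsection{Schubert polynomials}

We recall three facts, which can be found in \cite{Ma}. Let $\Fl_N$ be
the manifold of complete flags in $\C^N$. Number the Chern roots
$x_1,\dots,x_N$ of the successive subquotients from the top down, so
that $x_1,\dots,x_p$ are the roots of the quotient bundle of rank $p$.

First, the Schubert polynomials $\Schub_w(x)$ with $w\in S_N$ represent
the Schubert basis of $H^*(\Fl_N)$. If $w\notin S_N$ has no descent
beyond position $N$, then $\Schub_w(x)$ represents zero.

Second, the substitution $x_p\mapsto-x_{N+1-p}$ takes the class of
$\Schub_v$ to that of $\Schub_{v^*}$, where $v^*=w_0vw_0$.

Third, if $w$ is the dominant permutation whose code is the partition
$\lambda$, then
\begin{equation}\label{E:cauchy}
 \prod_p\prod_{r\le\lambda_p}(x_p+z_r)
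 =\sum_{\substack{w=v^{-1}u\\ \ell(w)=\ell(u)+\ell(v)}}
 \Schub_u(x)\,\Schub_v(z).
\end{equation}

The coefficient of a Schubert class in a product of Schubert classes is
a non-negative integer. It is a sum of products of ordinary structure
constants, obtained by multiplying one factor at a time.

\subsection{Statement of the formula}

Fix a word $\bi$ and a tuple $\mu$. Choose a positive integer $n$ that
is at least $e_i$ plus the largest part of $\mu_i$, for every $i$. Set
\[
 N_i=n+\sum_{h(a)=i}N_{t(a)},\qquad k_i=n+m_i-e_i.
\]
Thus $N_i$ is $n$ times the number of paths ending at $i$, and
$k_i\le N_i-e_i$.

Let $\delta_i\colon\{1,\dots,N_i\}\to\{1,\dots,l+1\}$ be the weakly
increasing function that takes the value $k$ exactly $r_k$ times for
each $k$ with $i_k=i$, and takes the value $l+1$ on the last $N_i-e_i$
places. Define permutations as follows.
\begin{itemize}
\item $\omega_i$ is the longest element of $S_{N_i}$ that increases on
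each fiber of $\delta_i$.
\item $\gamma_i\in S_{N_i}$ is the Grassmannian permutation with
$\Schub_{\gamma_i}=s_{\mu_i^\vee}(x_1,\dots,x_{e_i})$. Here $\mu_i^\vee$
is the complement of $\mu_i$ in the rectangle with $e_i$ rows and $k_i$
columns.
\item $w_a$ is the dominant permutation with code
$\lambda^a_p=\#\{q:\delta_{t(a)}(q)>\delta_{h(a)}(p)\}$.
\end{itemize}
A \emph{splitting} is a choice, for every arrow $a$, of permutations
$u_a\in S_{N_{h(a)}}$ and $v_a\in S_{N_{t(a)}}$ such that
$w_a=v_a^{-1}u_a$ and $\ell(w_a)=\ell(u_a)+\ell(v_a)$. The \emph{weight}
of a splitting at the vertex $i$ is the coefficient $C_i(u,v)$ of
$\Schub_{\omega_i}$ in
\[
 \Schub_{\gamma_i}\prod_{h(a)=i}\Schub_{u_a}
 \prod_{t(a)=i}\Schub_{v_a^*}\ \in H^*(\Fl_{N_i}).
\]

\begin{thm}\label{T:formula}
For every word $\bi$ and every tuple $\mu$,
\[
 c_\mu(P_\bi)=\sum_{(u,v)}\ \prod_{i\in Q_0}C_i(u,v),
\]
where the sum is over all splittings. In particular, this formula gives
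the quiver coefficients of $\ov{O_M}$ whenever $\cA(M)$ is nilpotent,
and hence for every representation $M$ in Theorem~\ref{T:real}.
\end{thm}

\subsection{Complexity}

Theorem 1.1 of \cite{W} provides a polynomial-time verifier for the
Schubert structure constants of $\Fl_N$. That is, these constants form a
function in $\#\mathrm P$.

\begin{cor}
Granting this theorem, $c_\mu(P_\bi)$ is the number of certificates
accepted by a verifier that runs in time polynomial in the size of $Q$
and in $\sum_iN_i$. In particular, let $Q$ be fixed, or let it range
over oriented trees. Then $(Q,\bi,\mu)\mapsto c_\mu(P_\bi)$, with input
in unary, belongs to $\#\mathrm P$.
\end{cor}

\begin{proof}
A certificate consists of a splitting, the intermediate permutations in
the product at each vertex, and one certificate for each structure
constant that occurs. In the two special cases the number of paths is
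polynomially bounded, and so is $\sum_iN_i$ when $n$ is chosen
minimally.
\end{proof}

\section{Proofs}\label{S:proof}

\subsection{Duality on a Grassmann bundle}

The following identity is classical in character. We include the proof
because we need it in all degrees.

\begin{lemma}\label{L:dual}
Let $A$ be a vector bundle of rank $N=e+k$. Let $\rho$ be the projection
from the Grassmann bundle of rank $e$ quotients $E$ of $A$. Let $\kappa$
and $\nu$ be partitions with at most $e$ parts, with $\nu_1\le k$. Then
$\rho_*\big(s_\kappa(E-A)\,s_\nu(E)\big)$ equals $1$ if
$\kappa_r+\nu_{e+1-r}=k$ for all $r$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Let $\alpha_j$ be the Chern roots of $A$, and put
$f(x)=\prod_j(x-\alpha_j)$. Let $g_p(x)$ be the polynomial part of
$x^{p-N}f(x)$. Put $p_r=\kappa_r+e-r$, $p'_r=\nu_r+e-r$, and
$\Delta=\prod_{r<s}(x_r-x_s)$. Expanding each row of the Jacobi--Trudi
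determinant in the Chern classes of $A$ gives
\[
 \Delta\, s_\kappa(E-A)=\det\big(g_{p_r}(x_s)\big),\qquad
 \Delta\, s_\nu(E)=\det\big(x_s^{p'_r}\big).
\]
For a symmetric polynomial $\psi$ in the Chern roots of $E$, the
localization formula reads
\[
 \rho_*\psi=\frac{(-1)^{\binom e2}}{e!}\sum_{j_1,\dots,j_e}
 \frac{(\psi\Delta^2)(\alpha_{j_1},\dots,\alpha_{j_e})}
 {f'(\alpha_{j_1})\cdots f'(\alpha_{j_e})}.
\]
By Cauchy--Binet, the pushforward we want is
$(-1)^{\binom e2}\det\big(\langle g_{p_r},x^{p'_s}\rangle\big)$. Here
$\langle g,h\rangle$ is the coefficient of $x^{-1}$ in the expansion of
$gh/f$ at infinity.

We have $g_p/f=x^{p-N}+O(x^{-N-1})$ and $p'_s\le N-1$. Hence
$\langle g_p,x^{p'_s}\rangle$ is $1$ if $p+p'_s=N-1$, and $0$ otherwise.
Both sequences $p_r$ and $p'_s$ are strictly decreasing. So the
determinant vanishes unless $p_r+p'_{e+1-r}=N-1$ for all $r$, and in
that case it equals $(-1)^{\binom e2}$.
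\end{proof}

\subsection{Quiver coefficients as intersection numbers}

Let $R=V\times\bigoplus_i\Hom(\C^n,E_i)$. Let $R^\circ$ be the open
subset on which $I_i\oplus\C^n\to E_i$ is surjective for every $i$. The
group $G$ acts freely on $R^\circ$. The quotient $X=R^\circ/G$ is a
tower of Grassmann bundles, one for each vertex, in which $E_i$ is the
universal quotient of $I_i\oplus\C^n$ (see \cite{Re2}). Restriction to
$R^\circ$ gives a map $H^*_G(V)\to H^*(X)$, which we omit from the
notation.

\begin{prop}\label{P:int}
For every $P\in H^*_G(V)$ we have
$c_\mu(P)=\int_XP\cdot\prod_is_{\mu_i^\vee}(E_i)$.
\end{prop}

\begin{proof}
Take $P$ to be a basis element and integrate down the tower. At the
vertex $i$, the factors belonging to earlier vertices are pulled back
from the base. Lemma~\ref{L:dual} applies with $A=I_i\oplus\C^n$, which
has the same Chern classes as $I_i$. The result is $1$ for the basis
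element indexed by $\mu$, and $0$ for all others.
\end{proof}

Define a representation $\bP$ recursively by
$\bP_i=\C^n\oplus\bigoplus_{h(a)=i}\bP_{t(a)}$, with the inclusions as
its maps. It is projective, and $\dim\bP_i=N_i$. A point of $R^\circ$ is
the same as a representation $M\in V$ with a surjective homomorphism
$\bP\to M$, and this also holds in families. So $X$ is the scheme of
subrepresentations of $\bP$ of codimension $e$. It is closed in the
product $\prod_i\Gr_i$, where $\Gr_i$ is the Grassmannian of rank $e_i$
quotients of $\bP_i$.

As a by-product we obtain the non-negativity conjectured in \cite{Bu}.
If $\Omega\subset V$ is any $G$-stable subvariety, then $[\Omega]$
restricts to an effective cycle on $X$. The class
$\prod_is_{\mu_i^\vee}(E_i)$ is a Schubert class of $\prod_i\Gr_i$.
Kleiman's transversality theorem \cite{Kl} therefore gives
$c_\mu([\Omega])\ge0$.

\subsection{Proof of Theorem~\ref{T:formula}}\label{S:pfformula}

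Let $\mathcal F=\prod_i\mathcal F_i$ be the manifold of graded flags
$\bP=U^0\supset U^1\supset\dots\supset U^l$ in which $U^{k-1}/U^k$ has
dimension $r_k$ and lies at the vertex $i_k$. Let
$\wt X\subset\mathcal F$ be the subscheme on which every $U^k$ is a
subrepresentation. Then $\wt X=(Y_\bi\times_VR^\circ)/G$. Thus $\wt X$
is smooth, and the pushforward of its class to $X$ is $P_\bi$. By
Proposition~\ref{P:int},
\begin{equation}\label{E:step}
 c_\mu(P_\bi)=\int_{\wt X}\prod_is_{\mu_i^\vee}(E_i).
\end{equation}

Let $\mathcal E_a$ be the quotient of $\Hom(\bP_{t(a)},\bP_{h(a)})$ by
the subbundle of maps that preserve the flags. The structure maps of
$\bP$ give a section of $\mathcal E=\bigoplus_a\mathcal E_a$ with zero
scheme $\wt X$. We check that this section is regular.

Let $W\subset V$ be a fiber of the vector bundle $Y_\bi$, and put
$b=\sum_a(N_{t(a)}-e_{t(a)})\,e_{h(a)}$. The rank of $\mathcal E$ is
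$b+\codim W$. On the other hand,
\[
 \sum_ie_i(N_i-e_i)-b=\sum_ie_ik_i,
\]
so $X$ has codimension $b$ in $\prod_i\Gr_i$. The variety $\wt X$ has
codimension $\codim W$ in the preimage of $X$ in $\mathcal F$. Hence the
codimension of $\wt X$ in $\mathcal F$ equals the rank of $\mathcal E$,
and $[\wt X]$ is the Euler class of $\mathcal E$.

Now pull back to $\prod_i\Fl_{N_i}$, and let $x^i_1,\dots,x^i_{N_i}$ be
the Chern roots at the vertex $i$. The root $x^i_p$ belongs to
$U^{k-1}/U^k$ if $\delta_i(p)=k\le l$, and to $U^l$ if
$\delta_i(p)=l+1$. The Euler class of $\mathcal E_a$ is therefore
\[
 \prod_{\delta_{h(a)}(p)<\delta_{t(a)}(q)}\big(x^{h(a)}_p-x^{t(a)}_q\big)
 =\prod_p\prod_{r\le\lambda^a_p}\big(x^{h(a)}_p+z_r\big),
 \qquad z_r=-x^{t(a)}_{N_{t(a)}+1-r}.
\]

Apply \eqref{E:cauchy}. In each term, the descents of $u$ are descents
of $w_a$, and those of $v$ are descents of $w_a^{-1}$. They lie in
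positions at most $N_{h(a)}$ and $N_{t(a)}$, respectively. So a term
vanishes in cohomology unless $u\in S_{N_{h(a)}}$ and
$v\in S_{N_{t(a)}}$. In that case it equals
$\Schub_u(x^{h(a)})\,\Schub_{v^*}(x^{t(a)})$.

Finally, $s_{\mu_i^\vee}(E_i)=\Schub_{\gamma_i}(x^i)$, and the point
class of $\mathcal F_i$ pulls back to $\Schub_{\omega_i}$. Hence
\eqref{E:step} is the coefficient of $\prod_i\Schub_{\omega_i}(x^i)$ in
\[
 \prod_i\Schub_{\gamma_i}(x^i)\ \sum_{(u,v)}\ \prod_a
 \Schub_{u_a}(x^{h(a)})\,\Schub_{v_a^*}(x^{t(a)}).
\]
Grouping the factors by vertex gives the formula. The last assertion of
the theorem follows from Theorems \ref{T:crit} and \ref{T:real}. \qed

\subsection{Construction of the resolution}

Assume that $M\ne0$ and that $\cA(M)$ is nilpotent. Then
$\cA(M)M\ne M$, so there is a vertex $i$ at which
\[
 U_i:=\sum_{h(a)=i}\im\phi_a+\sum_{t(a)=i}\ \sum_{y\in N(M)}\im y_a
\]
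is a proper subspace of $M_i$. Put $U_j=M_j$ for $j\ne i$. This defines
a subrepresentation $U$, which is stable under $\Aut(M)$. Every
$y\in N(M)$ takes its values in $U$.

Choose a complement $C$ of $U_i$ in $M_i$. Let $\Xi\subset V$ be the
space of tuples $\xi$ such that $\xi_a=0$ for $t(a)\ne i$, and
$\xi_a(U_i)=0$ for $t(a)=i$.

\begin{lemma}\label{L:strip}
With this notation the following hold.
\begin{enumerate}
\item If $g\colon U\to M$ is a homomorphism and $y\in N(M)$, then
$gy\in N(M)$. Moreover $g(U)\subset U$.
\item Every $\xi\in\Xi$ has the form $[g,\phi]$, where $g\in\fg$
restricts to an endomorphism of the representation $U$.
\item The space $N(U)$ is spanned by the tuples $yg$ with $y\in N(M)$
and $g\in\End(U)$.
\item The algebra $\cA(U)$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $y$ takes values in $U$, and $g$ commutes with $\phi$ on $U$,
we have $\Phi_j(gy)=g_j\Phi_j(y)=0$ for all $j$. So $gy\in N(M)$. It
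follows that $g$ maps each of the images that span $U_i$ into $U_i$.

(2) For $y\in N(M)$ we have $\xi_ay_a=0$ for all $a$. So $\xi$ is
orthogonal to $N(M)$, and $\xi=[g,\phi]$ for some $g\in\fg$. As $\xi$
vanishes on $U$, the map $g|_U\colon U\to M$ is a homomorphism. Now
apply (1).

(3) The tuples $yg$ belong to $N(U)$. Let $\zeta$ be a vector in the
representation space of $U$ that is orthogonal to all of them. We must
show that $\zeta$ is tangent to $O_U$.

Extend $\zeta$ by zero on $C$. The extension is orthogonal to $N(M)$, so
it equals $[f,\phi]$ for some $f\in\fg$. Write $f|_U=f'+\kappa$, where
$f'$ is a graded linear endomorphism of $U$ and $\kappa\colon U_i\to C$.
For $h(a)=i$, the map $\zeta_a$ takes values in $U_i$, and therefore
\begin{equation}\label{E:k1}
 \kappa\phi_a=0\qquad\text{whenever }h(a)=i.
\end{equation}
The difference $[f',\phi|_U]-\zeta$ equals $\phi_a\kappa$ on arrows with
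$t(a)=i$, and is zero on all other arrows. Pairing it with $yg$ gives
\begin{equation}\label{E:k2}
 \sum_{t(a)=i}\tr\big(\kappa\,y_a\,g_{h(a)}\,\phi_a|_C\big)=0
 \qquad\text{for all }y\in N(M),\ g\in\End(U).
\end{equation}

Now let $\xi\in\Xi$, and write $\xi=[g,\phi]$ as in (2). Using
\eqref{E:k2}, then $\Phi_i(y)=0$, and then \eqref{E:k1}, we get
\[
 \sum_{t(a)=i}\tr\big(\kappa y_a\xi_a|_C\big)
 =-\sum_{t(a)=i}\tr\big(\kappa y_a\phi_ag_i|_C\big)
 =-\sum_{h(a)=i}\tr\big(\kappa\phi_ay_ag_i|_C\big)=0.
\]
The maps $\xi_a|_C$ are arbitrary, so $\kappa y_a=0$ whenever $t(a)=i$.
Together with \eqref{E:k1}, this shows that $\kappa$ vanishes on all of
$U_i$. Hence $\zeta=[f',\phi|_U]$.

(4) By (3), the algebra $\cA(U)$ is generated by the maps $\phi_a$ and
$y_ag$. In a product of such generators, move each $g$ to the right. It
commutes with the maps $\phi_a$, and by (1) it is absorbed by the next
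factor $y_b$, if there is one. So a product of $k$ generators of
$\cA(U)$ is a product of $k$ generators of $\cA(M)$ composed with one
endomorphism of $U$. It vanishes for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:crit}]
For a graded flag $F$, let $W$ be the space of representations that
preserve $F$, and let $\fp\subset\fg$ be the stabilizer of $F$. Assuming
(1), we prove by induction on $\dim M$ that $M$ has a flag $F$ of
subrepresentations, of some type $\bi$, such that
\[
 F\text{ is stable under }\Aut(M),\qquad\text{and}\qquad[\fp,\phi]=W.
\]

By Lemma~\ref{L:strip}(4), the subrepresentation $U$ has such a flag.
Let $W_U$ and $\fp_U$ be the corresponding spaces, and let $F$ consist
of $M$ followed by this flag. Then $F$ is stable under $\Aut(M)$.

Restriction to $U$ maps $\fp$ onto $\fp_U$, and maps $W$ onto $W_U$ with
kernel $\Xi$. By induction, $[\fp,\phi]$ maps onto $W_U$. The space
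$\End(U)$ is spanned by automorphisms, so it preserves the flag of $U$.
The elements $g$ in Lemma~\ref{L:strip}(2) therefore lie in $\fp$, and
$\Xi\subset[\fp,\phi]$. This completes the induction.

The equality $[\fp,\phi]=W$ says that the $G$-orbit of $(F,\phi)$ is
open in $Y_\bi$. The stabilizer of this point is $\Aut(M)$, so $\pi$
maps the open orbit isomorphically onto $O_M$. Since $\pi$ is proper and
$Y_\bi$ is irreducible, (2) follows. Clearly (2) implies (3).

Assume (3), and choose a flag $F$ of type $\bi$ preserved by $\phi$. The
linear space $W$ contains $\phi$ and lies in $\ov{O_M}$, so it is
contained in the tangent space of $O_M$ at $\phi$. Every $y\in N(M)$ is
thus orthogonal to $W$, which means that $y_a(F^{k-1})\subset F^k$ for
all $a$ and $k$. The same inclusions hold for $\phi_a$, because each
quotient $F^{k-1}/F^k$ lies at one vertex and $Q$ has no loops. Hence
$\cA(M)$ is nilpotent.
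\end{proof}

\subsection{Real root representations}

\begin{proof}[Proof of Theorem~\ref{T:real}]
First let $M$ be a real root representation of dimension vector $e$.
Write $\End(M)=\C\oplus J$, where $J$ is the radical. The Euler form
gives $\dim\End(M)-\dim\Ext^1(M,M)=1$, so $\dim N(M)=\dim J$.

The vector $e$ is indivisible. We may therefore choose
$\lambda\in\C^{Q_0}$ such that $\lambda\cdot e=0$, and
$\lambda\cdot e'\ne0$ for every dimension vector $e'\le e$ other than
$0$ and $e$. The image of $y\mapsto(\Phi_i(y))_i$ is the orthogonal
complement of $\End(M)$ in $\fg$. The element $(\lambda_i\cdot1)_i$ lies
in this complement, because $\lambda\cdot e=0$ and $J$ consists of
nilpotent maps. So there is a tuple $y^0$ with
$\Phi_i(y^0)=\lambda_i\cdot1$ for all $i$, as in \cite[Thm.~3.3]{CB}.

Taking traces shows that a graded subspace stable under $\phi$ and $y^0$
has a dimension vector orthogonal to $\lambda$. The pair $(\phi,y^0)$ is
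therefore simple, and only scalars commute with it.

Fix $k\ge1$. The unipotent group $H=1+J\otimes\Mat_k$ consists of
automorphisms of $M\otimes\C^k$. It acts by conjugation on the affine
space
\[
 L=y^0\otimes1+N(M)\otimes\Mat_k,
\]
which is the set of all solutions of $\Phi_i(y)=\lambda_i\cdot1$ for the
representation $M\otimes\C^k$. The stabilizer of $y^0\otimes1$ is
$H\cap(1\otimes\Mat_k)$, which is trivial. Moreover $\dim H=\dim L$, and
orbits of a unipotent group on an affine variety are closed. So $H$ acts
transitively on $L$.

Let $p$ be a closed path in the double of $Q$ that uses $d\ge1$ reversed
arrows, and let $Y\in N(M)\otimes\Mat_k$. By transitivity, the trace of
$p(\phi\otimes1,\ y^0\otimes1+zY)$ is independent of $z\in\C$. Its
coefficient of $z^d$ is $\tr p(\phi\otimes1,Y)$, so this trace is zero.
Applying the same argument to the powers of $p$, we see that
$p(\phi\otimes1,Y)$ is nilpotent.

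Now take $k=d$. Let $y^{(1)},\dots,y^{(d)}$ be any elements of $N(M)$,
and put
\[
 Y=\sum_{j\in\Z/d}y^{(j)}\otimes\varepsilon_{j,j+1},
\]
where the $\varepsilon_{j,j+1}$ are matrix units. The operator
$p(\phi\otimes1,Y)$ is block diagonal. Its first block is the product in
which the $j$th reversed arrow of $p$, counted from the left, is
evaluated at $y^{(j)}$. This product is thus nilpotent.

Every other product of generators of $\cA(M)$ is zero or maps one vertex
to a different vertex, since $Q$ has no oriented cycles. Therefore all
elements of $\cA(M)$ have trace zero. Their powers do too, so they are
all nilpotent, and $\cA(M)$ is a nilpotent algebra.

For the general case, note that
$\cA(X_j^{d_j})\subset\cA(X_j)\otimes\Mat_{d_j}$ is nilpotent. The block
of $N(M)$ that maps $X_j^{d_j}$ to $X_k^{d_k}$ is dual to
$\Ext^1(X_k^{d_k},X_j^{d_j})$, and so it vanishes for $k<j$. Hence
$\cA(M)$ is block triangular, and its diagonal blocks lie in the
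nilpotent algebras $\cA(X_j^{d_j})$.
\end{proof}

\section{The limits of the formula}\label{S:limits}

For arbitrary words, the problem solved by Theorem~\ref{T:formula}
contains the multiplication of Schubert classes.

\begin{prop}
Every Schubert structure constant of $\Fl_N$ is the constant term of
$P_\bi$ for a word $\bi$ on a star-shaped quiver with three arms.
\end{prop}

\begin{proof}
Take three arms directed toward the center, each with dimensions
$1,2,\dots,N-1$, and give the center dimension $N$. A general
representation $M$ amounts to three general flags $G^1,G^2,G^3$ in
$\C^N$. The structure constant is the number $c$ of flags $F$ that
satisfy three Schubert conditions
\[
 \dim(F_p\cap G^j_q)\ge\rho_j(p,q),\qquad j=1,2,3,
\]
whose codimensions add up to $\dim\Fl_N$. By Kleiman's theorem, all
these inequalities are equalities at each solution.

The solutions are therefore in bijection with the chains of
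subrepresentations $M^{(1)}\subset\dots\subset M^{(N)}=M$ in which
$M^{(p)}$ has dimension $p$ at the center and dimension $\rho_j(p,q)$ at
the $q$th vertex of the $j$th arm. Order the vertices so that all arrows
point forward. Each quotient of such a chain has a unique filtration
that removes the vertices one at a time in this order. This gives a word
$\bi$ for which the general fiber of $\pi$ consists of $c$ points. So
the constant term of $P_\bi$ is $c$.
\end{proof}

Two problems remain open here. First, by Theorem~\ref{T:crit}, the
method cannot be applied directly to an orbit whose conormal algebra is
not nilpotent. The simplest example is an indecomposable representation
of dimension $(1,1)$ of the Kronecker quiver. Proposition~\ref{P:int}
shows that the coefficients of such orbits are non-negative, but gives
no rule for them.

Second, the argument gives no cancellation-free formula in $K$-theory.
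To use $Y_\bi$ for that purpose one would first need
$R\pi_*\mathcal O_{Y_\bi}=\mathcal O_{\ov{O_M}}$. We do not know whether
this holds for all real root representations.

\end{document}
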